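\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathcal S_0}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bk}{\bar\kappa}
\newcommand{\hF}{\hat F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Quermassintegral inequalities]{Quermassintegral inequalities in Lorentzian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

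\begin{abstract}
The complete family of quermassintegral inequalities is proved for closed, $k$-convex, space-like hypersurfaces in the Robertson--Walker spacetimes of constant curvature with hyperbolic or flat spatial sections.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A closed hypersurface $M$ in an $(n+1)$-dimensional space form $N$ has quermassintegrals $W_0,\dots,W_n$. The first two are the enclosed volume and, up to a factor, the area, and $W_{k+1}$ is the total $k$-th mean curvature up to terms of lower order. We ask for the extremal value of $W_m$ when $W_l$ is prescribed, $l<m$. It should be attained by umbilic hypersurfaces, and for $m\le k+1$ the natural hypothesis is that $M$ be $k$-convex. Neither convexity nor a pinching condition should be necessary.

In Euclidean space the answer is given by the Alexandrov--Fenchel inequalities, which Guan and Li \cite{GL} extended to star-shaped, $k$-convex hypersurfaces. In hyperbolic space the inequalities are due to Wang and Xia \cite{WX} for horospherically convex bodies, and recently to Wei and Zhang \cite{WZ} for convex bodies. For convex domains in the sphere see \cite{LWZ}.

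When $N$ is Lorentzian, the inequalities are reversed, and the known results are of two kinds. Those of the first kind concern low orders: the isoperimetric inequality \cite{BE,LS}, Minkowski's inequality for mean convex hypersurfaces \cite{S1,S2}, and an inequality for $2$-convex hypersurfaces of de Sitter space \cite{X}. Those of the second kind require convexity: Fillastre \cite{F} proved the reversed Alexandrov--Fenchel inequalities for convex Fuchsian bodies in Minkowski space, and convex hypersurfaces of de Sitter space can be treated by duality with hyperbolic space, cf.\ \cite{AHL,HL}. As far as we know, the counterpart of the theorem of Guan and Li, with all pairs $l<m$ and $k$-convexity alone, has not been proved in any Lorentzian space form.

The obstacle is a curvature estimate. Consecutive quermassintegrals are compared by flows whose speed depends on a quotient $H_k/H_{k-1}$, and in a Lorentzian manifold the Gau{\ss} equation contributes a quadratic term of the wrong sign to the evolution of the second fundamental form. Gerhardt \cite{G} discovered that the tilt function $\tilde v$ of the hypersurface can absorb this term, if the curvature function satisfies
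\begin{equation}\label{Kstar}
F^{ij}h_{ik}h^k_j\ge \e_0FH ,
\end{equation}
which is the condition defining his class $(K^*)$. He also observed that \eqref{Kstar} can be enforced by multiplying with a power of the Gaussian curvature.

The quotients violate \eqref{Kstar} for $k\ge2$, and the Gaussian curvature is of no use on non-convex hypersurfaces. We multiply with $e^{\e H}$ instead. The constant $\e_0$ in \eqref{Kstar} may then be replaced by $\e H/n$, and Gerhardt's mechanism yields the estimate $H\le c/\e$ on the whole cone of $k$-convex curvatures. This estimate does not make the new factor close to $1$. However, the factor is larger than $1$, and for a suitable flow this is the only information needed.

We now describe the ambient spaces. Let $n\ge2$, let $(\so,\sigma)$ be a closed, connected, $n$-dimensional Riemannian manifold of constant curvature, and let $N=J\times\so$ carry the metric
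\begin{equation}\label{metric}
d\bar s^2=-dr^2+\vt(r)^2\sigma ,
\end{equation}
where one of the following cases occurs:
\begin{equation}\label{models}
\begin{array}{c|c|c|c|c}
 &\so&\vt&J&K\\ \hline
\textup{(i)}&\text{hyperbolic}&r&(0,\infty)&0\\
\textup{(ii)}&\text{hyperbolic}&\sin r&(0,\pi)&-1\\
\textup{(iii)}&\text{hyperbolic}&\sinh r&(0,\infty)&1\\
\textup{(iv)}&\text{flat}&e^r&\R&1
\end{array}
\end{equation}
In each case $N$ has constant curvature $K$, i.e., it is locally isometric to Minkowski, anti-de Sitter or de Sitter space. We set $a=\inf J$, and $b=\pi/2$ in case (ii), $b=\infty$ otherwise, so that $\vt'>0$ on $(a,b)$. The \emph{slices} $\{r=\textup{const}\}$ are umbilic with principal curvature
\begin{equation}
\bk=\vt'/\vt .
\end{equation}

All hypersurfaces will be smooth, space-like graphs over $\so$. This includes every compact, connected, achronal, space-like hypersurface, cf.\ \cite[Proposition 2.5]{G}. We denote by $H_j$ the $j$-th elementary symmetric polynomial of the principal curvatures, normalized by $H_j(1,\dots,1)=1$, and set $H_0=1$.

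\begin{definition}
$M$ is \emph{$k$-convex} if $H_1,\dots,H_k$ are positive on $M$. The \emph{quermassintegrals} of $M$ are the volume $W_0$ of its past, $W_1=\abs M/n$, and
\begin{equation}\label{defW}
W_{j+1}=\frac1{n-j}\Big\{\int_MH_j-KjW_{j-1}\Big\},\qquad1\le j\le n-1 .
\end{equation}
\end{definition}

On the slices, $W_j$ takes the values
\begin{equation}\label{phij}
\vp_j(r)=\abs{\so}\int_a^r\vt^{n-j}(\vt')^j ,
\end{equation}
and $\vp_j$ is strictly increasing on $(a,b)$. Our result is

\begin{thm}\label{main}
Let $N$ be one of the spaces \eqref{models}, let $1\le k\le n-1$, and let $M\subset N$ be $k$-convex. Then, for $0\le l\le k$, there is a unique $\rho_l\in(a,b)$ with $W_l(M)=\vp_l(\rho_l)$, and
\begin{equation}\label{AF}
W_m(M)\le\vp_m(\rho_l)\qquad\forall\,\,0\le l<m\le k+1 .
\end{equation}
If equality holds for one pair $l<m$, then $M$ is a slice.
\end{thm}

Inserting \eqref{AF} in \eqref{defW} we obtain

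\begin{cor}
Under the same assumptions
\begin{equation}
\int_MH_k\le\abs{\so}\,\vt(\rho_{k-1})^{n-k}\,\vt'(\rho_{k-1})^k ,
\end{equation}
with equality only for slices. In the flat case \textup{(i)} there holds
\begin{equation}
\Big(\frac1{\abs{\so}}\int_MH_j\Big)^{\frac1{n-j}}\le\Big(\frac1{\abs{\so}}\int_MH_{j-1}\Big)^{\frac1{n-j+1}},\qquad1\le j\le k .
\end{equation}
\end{cor}

\begin{rem}
Up to scaling and time reversal, there are only two further spacetimes of the form \eqref{metric} with constant curvature. The static flat one contains no closed $k$-convex hypersurface. The other is de Sitter space with spherical sections, $\vt=\cosh r$. We do not settle that case: our proof uses that $\bk$ is non-increasing, and this fails there.
\end{rem}

We shall compare the rates at which two quermassintegrals decrease while $M$ is contracted. This strategy goes back to the proofs of isoperimetric inequalities by Kleiner \cite{K} and Schulze \cite{Sch}, the latter using a power of the mean curvature as speed, and it was applied to quermassintegrals of convex bodies in \cite{AHL}.

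The plan of the paper is the following. Section~\ref{S1} introduces the modified quotients, and Section~\ref{S2} collects the geometric identities we need. The flow and its evolution equations are the subject of Section~\ref{S3}. Estimates independent of $\e$ for the height, the gradient and the curvature function are derived in Section~\ref{S4}, and the principal curvatures are bounded in Section~\ref{S5}. Theorem~\ref{main} is proved in Section~\ref{S6}.

\section{Curvature functions}\label{S1}

Let $1\le k\le n-1$, and let
\begin{equation}
\Gamma_k=\{\kappa\in\R^n\colon H_1>0,\dots,H_k>0\}.
\end{equation}
This is an open, convex cone containing the positive cone. We write $H=\sum\kappa_i=nH_1$, $\norm A^2=\sum\kappa_i^2$, and
\begin{equation}
q=H_k/H_{k-1}.
\end{equation}
It is well known that $q$ is concave in $\Gamma_k$ and that $q_i=\partial q/\partial\kappa_i>0$, see \cite[Chapter XV]{Li} and \cite[Section 2]{HS}. Newton's inequalities $H_{j+1}H_{j-1}\le H_j^2$, which are valid in all of $\R^n$, imply
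\begin{equation}\label{newton}
\frac{H_{k+1}}{H_k}\le q\le\frac{H_j}{H_{j-1}},\qquad1\le j\le k,
\end{equation}
in $\Gamma_k$. Since $\sum_i\partial H_j/\partial\kappa_i=jH_{j-1}$, we have $\sum q_i=1$ if $k=1$, and $\sum q_i=k-(k-1)qH_{k-2}/H_{k-1}$ if $k\ge2$. Hence,
\begin{equation}\label{sumq}
1\le\sum_iq_i\le k .
\end{equation}

\begin{definition}
For $0<\e\le1$ we define in $\Gamma_k$
\begin{equation}\label{defF}
F=q\,e^{\e H},\qquad\hF=\log F=\log q+\e H .
\end{equation}
\end{definition}

As usual, $\hF$ is also regarded as a function of a symmetric tensor $(h_{ij})$ with eigenvalues $\kappa_i$ relative to a metric $(g_{ij})$. Its first and second derivatives with respect to $h_{ij}$ are denoted by $\hF^{ij}$ and $\hF^{ij,rs}$. The tensor $\hF^{ij}$ is diagonal whenever $h_{ij}$ is diagonal in an orthonormal frame, and concavity in $\kappa$ is equivalent to concavity in $(h_{ij})$, cf.\ \cite[Chapter 2.1]{GB}. We abbreviate
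\begin{equation}
T=\hF^{ij}g_{ij},\qquad D=\hF^{ij}h_{ij},\qquad Q=\hF^{ij}h_{im}h^m_j .
\end{equation}

\begin{lem}\label{LF}
$\hF$ is concave, $(\hF^{ij})$ is positive definite, and the following statements hold in $\Gamma_k$.
\begin{enumerate}[\upshape(i)]
\item $D=1+\e H$ and $q^{-1}\le T\le kq^{-1}+n\e$.
\item $Q\ge\e\norm A^2\ge\frac{\e}{n}H^2$, and
\begin{equation}\label{cancel}
D\norm A^2-HQ\le\norm A^2 .
\end{equation}
\item If $\kappa_1$ is the smallest eigenvalue, then $Q\ge\frac1nT\kappa_1^2$.
\item Let $\lambda>0$. If all $\kappa_i\le\lambda$, then $F\le\lambda e^{n\e\lambda}$. If all $\kappa_i\ge\lambda$, then $F\ge\lambda e^{n\e\lambda}$.
\item $q\le F$, and $H_{j+1}\le FH_j$ for $j=k-1$ and $j=k$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues of $(\hF^{ij})$ are $q^{-1}q_i+\e$. Thus, (i) follows from Euler's formula and \eqref{sumq}, and (ii) is then obvious. The partial derivatives of a symmetric, concave function are ordered oppositely to the variables. The eigenvalue of $(\hF^{ij})$ belonging to $\kappa_1$ is therefore at least $T/n$, which proves (iii). Statement (iv) expresses the monotonicity of $F$, and (v) follows from $H>0$ and \eqref{newton}.
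\end{proof}

\begin{rem}
The first inequality in (ii) is \eqref{Kstar} with $\e_0$ replaced by $\e H/n$. The exponential factor also increases $D$, which is the coefficient of the unfavourable term in the evolution of the second fundamental form. By \eqref{cancel}, this increase cancels in the equation for $H$. This is the reason why we shall estimate $H$ before the largest principal curvature.
\end{rem}

\section{Notations and preliminary results}\label{S2}

Let $M$ be a space-like graph with embedding $x$, induced metric $g_{ij}$, and \emph{future} directed unit normal $\nu$. Indices attached to functions denote covariant derivatives on $M$; for tensors they are separated by a semicolon. The second fundamental form is defined by
\begin{equation}
x_{ij}=h_{ij}\nu,\qquad\nu_i=h_i^mx_m ,
\end{equation}
so that the slices have the principal curvatures $\bk$. Since $N$ has constant curvature, $h_{ij;m}$ is totally symmetric, and the Gau{\ss} equation reads
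\begin{equation}\label{gauss}
R_{ijrs}=K(g_{ir}g_{js}-g_{is}g_{jr})-(h_{ir}h_{js}-h_{is}h_{jr}).
\end{equation}

In all cases \eqref{models} we have
\begin{equation}\label{mono}
\bk>0\quad\text{and}\quad\bk'\le0\qquad\text{in }(a,b).
\end{equation}
Moreover, $\vt'$ is bounded on $(a,R]$ for every $R<b$, and $\vt(r)\to0$ as $r\to a$.

The vector field $X=\vt\,\partial_r$ satisfies $\bar\nabla X=\vt'\,\mathrm{id}$. Let $\phi=\phi(r)$ be a primitive of $\vt$. If $K=1$, we choose $\phi=\vt'$. Then $\bar\nabla\phi=-X$. We set
\begin{equation}
u=-\spd X\nu=\vt\,\tilde v ,
\end{equation}
where $\tilde v=-\spd{\partial_r}\nu\ge1$ is the tilt function used in \cite{G}. Decomposing $X=u\nu-\nabla\phi$ along $M$ and differentiating, we find
\begin{gather}
\norm{\nabla\phi}^2=u^2-\vt^2,\qquad\phi_{ij}=-\vt'g_{ij}+uh_{ij},\label{phi}\\
u_i=h_i^m\phi_m,\qquad u_{ij}=h_{ij;m}\phi^m-\vt'h_{ij}+uh_i^mh_{mj}.\label{u}
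\end{gather}

\begin{lem}\label{Lext}
At a maximum point of $r_{|_M}$ all principal curvatures are at most $\bk(r)$, and at a minimum point they are at least $\bk(r)$. In particular, a $1$-convex hypersurface lies in $\{r<b\}$.
\end{lem}

\begin{proof}
The function $\phi$ is increasing, and $u=\vt$ at critical points of $\phi$. Hence, the first assertion follows from \eqref{phi}. In case (ii) we have $\bk\le0$ on $[\pi/2,\pi)$, which gives the second.
\end{proof}

The tensors $H_j^{rs}=\partial H_j/\partial h_{rs}$ are divergence free, cf.\ \cite{R}, and
\begin{equation}\label{traces}
\begin{gathered}
H_j^{rs}g_{rs}=jH_{j-1},\qquad H_j^{rs}h_{rs}=jH_j,\\
H_j^{rs}h_{rm}h^m_s=nH_1H_j-(n-j)H_{j+1}.
\end{gathered}
\end{equation}
Contracting the second equation in \eqref{phi} with $H_j^{rs}$ and integrating, we obtain the Minkowski formulas
\begin{equation}\label{mink}
\int_MuH_j=\int_M\vt'H_{j-1},\qquad1\le j\le n .
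\end{equation}

Under a normal variation $\dot x=-\Psi\nu$, with an arbitrary function $\Psi$, there holds
\begin{equation}\label{var}
\dot g_{ij}=-2\Psi h_{ij},\qquad\dot\nu=-\nabla\Psi,\qquad
\dot h_i^j=-\Psi_i^j+\Psi h_i^mh_m^j-K\Psi\delta_i^j ,
\end{equation}
cf.\ \cite[Section 3]{G}, where the opposite normal is used.

\begin{lem}\label{Lvar}
Under such a variation
\begin{equation}\label{varW}
\frac d{dt}W_j=-\int_M\Psi H_j,\qquad0\le j\le n .
\end{equation}
\end{lem}

\begin{proof}
The cases $j=0,1$ are the first variations of volume and area. From \eqref{traces} and \eqref{var} we deduce
\begin{equation}
\frac d{dt}\int_MH_j=-\int_M\Psi\{(n-j)H_{j+1}+KjH_{j-1}\},
\end{equation}
and \eqref{varW} follows inductively from \eqref{defW}.
\end{proof}

Applied to the slices, Lemma~\ref{Lvar} confirms \eqref{phij}, since all their quermassintegrals tend to zero as $r\to a$. We note that
\begin{equation}\label{ratio}
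\vp_{j+1}'=\bk\,\vp_j' .
\end{equation}

\begin{lem}\label{Lsmall}
Let $\theta_0>0$, $a<R\le R_0<b$, and let $M$ be $k$-convex, $1\le k\le n-1$. Suppose that $r\le R$ and $\vt(r)\ge\theta_0\vt(R)$ on $M$. Then
\begin{equation}
\int_MH_j\le c_0\quad(0\le j\le k),\qquad\abs{W_j(M)}\le c_0\vt(R)\quad(0\le j\le k+1),
\end{equation}
where $c_0$ depends only on $N$, $R_0$ and $\theta_0$.
\end{lem}

\begin{proof}
Since $g\le\vt^2\sigma$, we have $\abs M\le\abs{\so}\vt(R)^n$. Using $u\ge\theta_0\vt(R)$ and the positivity of the $H_j$, we infer from \eqref{mink} by induction
\begin{equation}
0<\int_MH_j\le c\,\vt(R)^{n-j},\qquad0\le j\le k .
\end{equation}
Furthermore, $0<W_0\le\vp_0(R)\le c\,\vt(R)^n$. Each $W_j$ with $j\le k+1$ is a linear combination of these quantities, and all the exponents are at least $1$.
\end{proof}

\section{The evolution problem}\label{S3}

Let $M_0$ be a $k$-convex hypersurface, and let $R_0=\max_{M_0}r$, so that $R_0<b$. The value of $F$ on the slices,
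\begin{equation}
\bar F(r)=\bk(r)\,e^{n\e\bk(r)},
\end{equation}
is positive and non-increasing in $(a,b)$. For $0\le t<R_0-a$ we set
\begin{equation}
R(t)=R_0-t,\qquad f(t)=\bar F(R(t)).
\end{equation}
Given an exponent $p\ge1$, we study the flow
\begin{equation}\label{flow}
\dot x=-\Psi\nu,\qquad\Psi=\Big(\frac{f(t)}{F}\Big)^p ,
\end{equation}
starting from $M_0$. The slices $\{r=R(t)\}$ are a particular solution. If $p$ is large, a hypersurface hardly moves at the points where $F$ exceeds $f$.

Writing the hypersurfaces $M(t)$ as graphs, \eqref{flow} is equivalent to the scalar equation
\begin{equation}\label{scalar}
\frac{\partial r}{\partial t}=-\tilde v^{-1}f(t)^pe^{-p\hF}
\end{equation}
on $\so$. By Lemma~\ref{LF}, this equation is parabolic and its right-hand side is concave in the second derivatives. Thus, there is a smooth solution, consisting of $k$-convex, space-like graphs, on a maximal interval $[0,t^*)$, $t^*\le R_0-a$, cf.\ \cite[Chapter 2.5]{GB}.

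It is convenient to divide the linearized operator by $p\Psi$, i.e., we define
\begin{equation}
\cL=\frac1{p\Psi}\,\frac d{dt}-\hF^{ij}\nabla_i\nabla_j ,
\end{equation}
where $d/dt$ is the total derivative along \eqref{flow}. If a function $w$ attains its maximum over a time interval $[0,t_0]$ at time $t_0>0$, then $\cL w\ge0$ at the maximum point. For positive functions we have
\begin{equation}\label{log}
\cL\log w=w^{-1}\cL w+w^{-2}\hF^{ij}w_iw_j .
\end{equation}
We shall repeatedly use
\begin{equation}\label{Psi}
\Psi_i=-p\Psi\hF_i,\qquad\Psi_{ij}=-p\Psi\hF_{ij}+p^2\Psi\hF_i\hF_j ,
\end{equation}
where the lower indices denote covariant derivatives.

\begin{lem}[Evolution of $\phi$ and $u$]
There holds
\begin{align}
\cL\phi&=\vt'T-(D+\tfrac1p)u,\label{Lphi}\\
\cL u&=(D-\tfrac1p)\vt'-Qu.\label{Lu}
\end{align}
\end{lem}

\begin{proof}
We have $\dot\phi=-\spd X{\dot x}=-u\Psi$, and \eqref{Lphi} follows from \eqref{phi}. By \eqref{var} and \eqref{Psi},
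\begin{equation}
\dot u=-\vt'\spd{\dot x}\nu-\spd X{\dot\nu}=-\vt'\Psi+p\Psi\hF_m\phi^m ,
\end{equation}
whereas \eqref{u} implies $\hF^{ij}u_{ij}=\hF_m\phi^m-\vt'D+uQ$.
\end{proof}

\begin{lem}[Evolution of $\hF$]
There holds
\begin{equation}\label{LhF}
\cL\hF=-p\hF^{ij}\hF_i\hF_j+\tfrac1p(Q-KT).
\end{equation}
\end{lem}

\begin{proof}
Contract the last equation in \eqref{var} with the derivative of $\hF$, and use \eqref{Psi}.
\end{proof}

\begin{lem}[Evolution of the second fundamental form]
There holds
\begin{equation}\label{Lh}
\begin{aligned}
\cL h_i^j={}&\hF^{lm,rs}h_{lm;i}h_{rs;}{}^j-p\hF_i\hF^j+(D+\tfrac1p)h_i^mh_m^j-Qh_i^j\\
&+K\{(D-\tfrac1p)\delta_i^j-Th_i^j\}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{LH}
\cL H\le2\norm A^2+nD+TH .
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\hF$ twice gives
\begin{equation}
\hF_{ij}=\hF^{rs}h_{rs;ij}+\hF^{lm,rs}h_{lm;i}h_{rs;j}.
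\end{equation}
The Codazzi equation, the Ricci identities and \eqref{gauss} yield
\begin{equation}
\hF^{rs}h_{rs;ij}=\hF^{rs}h_{ij;rs}+Dh_i^mh_{mj}-Qh_{ij}+K(Dg_{ij}-Th_{ij}).
\end{equation}
Inserting these relations and \eqref{Psi} in \eqref{var}, we obtain \eqref{Lh}. In the trace of \eqref{Lh} the first two terms are non-positive, and \eqref{LH} follows from \eqref{cancel}, $\abs K\le1$ and $0<\frac1p\le1\le D$.
\end{proof}

\section{Lower order estimates}\label{S4}

We first locate the flow hypersurfaces. Let
\begin{equation}
\theta_0=\vt\big(\min\nolimits_{M_0}r\big)/\vt(R_0).
\end{equation}

\begin{lem}\label{LC0}
On $M(t)$ there holds
\begin{equation}
r\le R(t)\qquad\text{and}\qquad\vt(r)\ge\theta_0\,\vt(R(t)).
\end{equation}
\end{lem}

\begin{proof}
Let $r_+(t)$ and $r_-(t)$ be the maximum and the minimum of $r$ on $M(t)$. These functions are locally Lipschitz and decreasing. For almost every $t$, their derivatives equal $-\Psi$, evaluated at a corresponding extremal point.

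Suppose that $r_+(t)>R(t)$. At a maximum point, Lemma~\ref{Lext} and Lemma~\ref{LF}\,(iv) give $F\le\bar F(r_+)\le f$, and hence $\dot r_+\le-1=\dot R$. Since $r_+(0)=R(0)$, the first estimate follows.

At a minimum point we have $F\ge\bar F(r_-)\ge f$, because $r_-\le R$. Thus,
\begin{equation}
\Psi\le\frac{\bar F(R)}{\bar F(r_-)}\le\frac{\bk(R)}{\bk(r_-)},
\end{equation}
in view of $p\ge1$ and \eqref{mono}. We conclude
\begin{equation}
\frac d{dt}\log\vt(r_-)\ge-\bk(R)=\frac d{dt}\log\vt(R).\qedhere
\end{equation}
\end{proof}

Now, we fix $0<\tau<R_0-a$ and restrict $t$ to the interval $[0,t^*)\cap[0,\tau]$. By Lemma~\ref{LC0}, $r$ stays in a compact subinterval of $(a,b)$, where $\vt$ and $\vt'$ are bounded from above and below by positive constants. In this section and the next, the constants may depend on $N$, $M_0$, $\tau$ and $p$, but \emph{not} on $\e$, unless we say so.

The gradient estimate rests on the fact that the test function can only have a maximum at a point where the gradient vanishes or a principal curvature is very negative. Arguments of this type have been used for the scalar curvature operator in \cite{B,G2}.

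\begin{lem}\label{LC1}
There is a constant $u_0$ such that $u\le u_0$.
\end{lem}

\begin{proof}
Choose $\lambda$ so large that $\lambda\vt^2>n\vt'$ along the flow, and let
\begin{equation}
w=\log u+\lambda\phi .
\end{equation}
From \eqref{u} and \eqref{phi} we get $\hF^{ij}u_iu_j\le Q(u^2-\vt^2)$. Therefore, \eqref{log}, \eqref{Lphi} and \eqref{Lu} imply
\begin{equation}\label{C1}
\cL w\le D\Big(\frac{\vt'}u-\lambda u\Big)-\frac{\vt^2}{u^2}\,Q+\lambda\vt'T .
\end{equation}
The first term on the right is negative, since $u\ge\vt$.

Suppose that $w$ attains its maximum over $[0,t_0]$ at time $t_0>0$. At the maximum point $\nabla w=0$, i.e.,
\begin{equation}
h_i^m\phi_m=-\lambda u\phi_i .
\end{equation}
If $\nabla\phi\ne0$, then $-\lambda u$ is a principal curvature, and Lemma~\ref{LF}\,(iii) yields $Q\ge\frac1n\lambda^2u^2T$. But then
\begin{equation}
\cL w<\lambda T\Big(\vt'-\frac{\lambda\vt^2}n\Big)<0,
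\end{equation}
which is impossible. Hence, $\nabla\phi=0$ and $u=\vt$ at this point, and $w$ is bounded.
\end{proof}

Next, we bound $F$ from below. When $K=1$, we divide the speed by a distance to a slice in the past, following a device of Tso \cite{T}.

\begin{lem}\label{LFlow}
There is a constant $c_1>0$ such that $F\ge c_1$.
\end{lem}

\begin{proof}
On $M_0$ we have $F\ge q$, which is a positive bound independent of $\e$. If $K\le0$, then the minimum of $F$ is non-decreasing by \eqref{LhF}.

Let $K=1$, so that $\phi=\vt'$. Choose $\delta>0$ with $\phi\ge2\delta$ along the flow, and set
\begin{equation}
w=-p\hF-\log(\phi-\delta).
\end{equation}
Consider a maximum point of $w$ at a positive time. There $p\hF_i=-\phi_i/(\phi-\delta)$, so that the gradient terms stemming from \eqref{LhF} and \eqref{log} cancel, and
\begin{equation}
\begin{aligned}
0\le\cL w&=T-Q-\frac{\phi T-(D+\frac1p)u}{\phi-\delta}\\
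&=-\frac{\delta\,T}{\phi-\delta}-Q+\frac{(D+\frac1p)u}{\phi-\delta}.
\end{aligned}
\end{equation}
Lemma~\ref{LF} gives $T\ge q^{-1}\ge F^{-1}$, $Q\ge\frac\e nH^2$ and $D=1+\e H$. With the help of Lemma~\ref{LC1} we deduce
\begin{equation}
0\le-\frac1{cF}+c+\e\Big(cH-\frac{H^2}n\Big)\le-\frac1{cF}+c+\frac{nc^2}4 .
\end{equation}
Thus, $F$ is bounded from below at this point, and $w$ is bounded from above everywhere.
\end{proof}

\section{A priori estimates in the \texorpdfstring{$C^2$}{C2}-norm}\label{S5}

The following lemma is modelled on \cite[Lemma 5.1]{G}: the term $-Qu$ in \eqref{Lu} is played off against the quadratic term in the equation for the second fundamental form. In \cite{G} the tilt function enters with a large factor, and the resulting gradient terms are controlled by the concavity inequality of the class $(K)$. Here, no large factor is needed, because $Q/H$ itself is large as soon as $\e H$ is large. Ordinary concavity will therefore suffice.

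\begin{lem}\label{LHbound}
There are positive constants $\lambda$ and $\e_1$ such that
\begin{equation}
\e H\le2\lambda\qquad\forall\,\,0<\e\le\e_1 .
\end{equation}
\end{lem}

\begin{proof}
Since $\vt\le u\le u_0$, there is a constant $\theta>0$ with $u/(2u_0-u)\ge\theta$. We set $\lambda=4/\theta$ and
\begin{equation}
w=\frac H{2u_0-u}.
\end{equation}
It suffices to show that $w<\lambda/(\e u_0)$. This is true on $M_0$, if $\e$ is small. Suppose that the value $\lambda/(\e u_0)$ is reached for the first time at some point of $M(t_0)$, $t_0>0$. At this point
\begin{equation}\label{level}
\lambda\le\e H\le2\lambda .
\end{equation}
Moreover, $H_i/H=-u_i/(2u_0-u)$ there, and hence the gradient terms in $\cL\log w$ cancel. From \eqref{log}, \eqref{Lu}, \eqref{LH} and Lemma~\ref{LF}\,(ii) we conclude
\begin{equation}\label{C2}
0\le\cL\log w=\frac{\cL H}H+\frac{\cL u}{2u_0-u}\le\frac{2\norm A^2}H+\frac{nD}H+T+cD-\theta\e\norm A^2 .
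\end{equation}

By \eqref{level}, we have $D\le1+2\lambda$ and $H\ge\lambda$. Lemma~\ref{LFlow} implies
\begin{equation}\label{qlow}
q=Fe^{-\e H}\ge c_1e^{-2\lambda},
\end{equation}
so that $T\le c$, in view of Lemma~\ref{LF}\,(i). Finally,
\begin{equation}
\frac{2\norm A^2}H\le\frac{2\e}\lambda\norm A^2=\frac\theta2\,\e\norm A^2,\qquad
\e\norm A^2\ge\frac{\e H^2}n\ge\frac{\lambda^2}{n\e}.
\end{equation}
Thus, \eqref{C2} reduces to
\begin{equation}
0\le c-\frac{\theta\lambda^2}{2n\e},
\end{equation}
which is false for small $\e$.
\end{proof}

\begin{lem}\label{LA}
Let $0<\e\le\e_1$. Then the principal curvatures stay in a compact subset of $\Gamma_k$, which may depend on $\e$.
\end{lem}

\begin{proof}
By Lemma~\ref{LHbound}, the estimate \eqref{qlow} is now valid everywhere, and $D$ and $T$ are bounded. Let the largest principal curvature $\kappa_n>0$ attain its maximum over $[0,t_0]$ at time $t_0>0$. We introduce normal coordinates at the maximum point such that $\kappa_n=h_n^n$. The function $h_{nn}/g_{nn}$ then has a local maximum, and at this point it satisfies the same equation \eqref{Lh} as $h_n^n$. Using the concavity of $\hF$ and $Q\ge\e\kappa_n^2$, we obtain
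\begin{equation}
0\le(D+1)\kappa_n^2-\e\kappa_n^3+D+T\kappa_n .
\end{equation}
Hence, $\kappa_n\le c(\e)$, and since $H>0$, all principal curvatures are bounded. Furthermore, \eqref{newton} gives $H_j\ge q^j$ for $1\le j\le k$, and $q$ is bounded away from zero.
\end{proof}

We can summarize the preceding results as follows.

\begin{prop}\label{Pexist}
Let $M_0$ be $k$-convex, $0<\tau<R_0-a$, and $p\ge1$. Then there is $\e_1>0$ such that, for $0<\e\le\e_1$, the flow \eqref{flow} has a smooth, $k$-convex solution on $[0,\tau]$. This solution satisfies
\begin{equation}\label{uniform}
\max_{M(t)}r\le R(t),\qquad\int_{M(t)}H_j\le c_0,\qquad\abs{W_i(M(t))}\le c_0\vt(R(t))
\end{equation}
for $0\le j\le k$ and $0\le i\le k+1$, where $c_0$ depends only on $N$ and $M_0$.
\end{prop}

\begin{proof}
Suppose that $t^*\le\tau$. By Lemmas~\ref{LC0}, \ref{LC1} and \ref{LA}, the graphs are uniformly space-like and bounded in $C^2$ on $[0,t^*)$, and the concave equation \eqref{scalar} is uniformly parabolic. The estimates of Krylov \cite[Chapter 5.5]{Kr} and the linear theory then provide bounds for all derivatives, and the solution can be continued beyond $t^*$, a contradiction. The estimates \eqref{uniform} follow from Lemmas~\ref{LC0} and \ref{Lsmall}.
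\end{proof}

\section{Proof of the inequalities}\label{S6}

We begin by showing that the quermassintegrals are positive.

\begin{lem}\label{Lpos}
If $M$ is $k$-convex, $1\le k\le n-1$, then $W_j(M)>0$ for $0\le j\le k$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{Pexist} with $M_0=M$ and $p=1$. By Lemma~\ref{Lvar}, $W_j$ is strictly decreasing along the flow, and hence
\begin{equation}
W_j(M)>W_j(M(\tau))\ge-c_0\vt(R_0-\tau).
\end{equation}
Letting $\tau$ tend to $R_0-a$, we see that $W_j\ge0$ on all $k$-convex hypersurfaces. This applies in particular to $M(\tau)$, so that $W_j(M)>0$.
\end{proof}

The inequalities between consecutive quermassintegrals are proved by induction.

\begin{prop}\label{Pstep}
Let $0\le j\le n-1$, $k=\max(j,1)$, and let $M$ be $k$-convex. Then there is a unique $\rho_j=\rho_j(M)$ with
\begin{equation}\label{rho}
W_j(M)=\vp_j(\rho_j),\qquad a<\rho_j\le\max_Mr ,
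\end{equation}
and there holds
\begin{equation}\label{step}
W_{j+1}(M)\le\vp_{j+1}(\rho_j).
\end{equation}
\end{prop}

\begin{proof}
(i) For $j=0$, the assertion \eqref{rho} is clear, since $W_0$ is the volume of the past of $M$. Let $j\ge1$, and assume that the proposition has been proved for $j-1$. Then Lemma~\ref{Lpos} and the induction hypothesis give
\begin{equation}
0<W_j(M)\le\vp_j(\rho_{j-1})\le\vp_j\big(\max\nolimits_Mr\big).
\end{equation}
Thus, \eqref{rho} is valid for every $k$-convex hypersurface, and
\begin{equation}\label{chain}
\rho_j\le\rho_{j-1}.
\end{equation}

(ii) To prove \eqref{step}, let $\eta>0$, $p\ge1$ and $0<\tau<R_0-a$ be given. For small $\e$, let $M(t)$, $0\le t\le\tau$, be the flow of Proposition~\ref{Pexist} with $M_0=M$.

At points where $F\le(1+\eta)f$ we have $\Psi F\le(1+\eta)f\Psi$. At all other points
\begin{equation}
\Psi F=f\Big(\frac fF\Big)^{p-1}\le(1+\eta)^{1-p}f .
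\end{equation}
Since $H_j>0$ and $H_{j+1}\le FH_j$, by Lemma~\ref{LF}\,(v), we obtain everywhere
\begin{equation}\label{pointwise}
\Psi H_{j+1}\le(1+\eta)f\,\Psi H_j+(1+\eta)^{1-p}fH_j .
\end{equation}

Let $\rho(t)=\rho_j(M(t))$. By (i) and \eqref{uniform}, we have $\rho(t)\le R(t)$. Setting $\mu=\bk(R_0-\tau)$, we therefore deduce from \eqref{mono}
\begin{equation}\label{fbound}
f(t)\le e^{n\e\mu}\,\bk(R(t))\le e^{n\e\mu}\,\bk(\rho(t))\qquad\text{and}\qquad f(t)\le\mu e^{n\mu}.
\end{equation}
On the other hand, \eqref{varW} and \eqref{ratio} show that
\begin{equation}
\bk(\rho)\int_{M(t)}\Psi H_j=-\bk(\rho)\frac d{dt}\vp_j(\rho)=-\frac d{dt}\vp_{j+1}(\rho).
\end{equation}
Integrating \eqref{pointwise} over $M(t)$ and using \eqref{uniform}, we arrive at
\begin{equation}
-\frac d{dt}W_{j+1}\le-(1+\eta)e^{n\e\mu}\frac d{dt}\vp_{j+1}(\rho)+(1+\eta)^{1-p}c_0\mu e^{n\mu}.
\end{equation}
We integrate over $[0,\tau]$, discard $\vp_{j+1}(\rho(\tau))>0$, and use \eqref{uniform} once more. The result is
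\begin{equation}\label{final}
\begin{aligned}
W_{j+1}(M)\le{}&(1+\eta)e^{n\e\mu}\vp_{j+1}(\rho_j(M))\\
&+(1+\eta)^{1-p}c_0\tau\mu e^{n\mu}+c_0\vt(R_0-\tau).
\end{aligned}
\end{equation}
This inequality no longer refers to the flow. The constant $c_0$ depends only on $N$ and $M$, and $\mu$ only on $\tau$. We let first $\e\to0$, then $p\to\infty$, then $\eta\to0$, and finally $\tau\to R_0-a$, and obtain \eqref{step}.
\end{proof}

It remains to discuss the case of equality.

\begin{lem}\label{Leq}
If equality holds in \eqref{step}, then $M$ is a slice.
\end{lem}

\begin{proof}
Small normal variations of $M$ are again $k$-convex, space-like graphs. Hence, $M$ is a local maximum of $W_{j+1}-\vp_{j+1}\circ\vp_j^{-1}(W_j)$, and \eqref{varW} and \eqref{ratio} imply
\begin{equation}
H_{j+1}=\gamma H_j\quad\text{on }M,\qquad\gamma=\bk(\rho_j)>0 .
\end{equation}
At a minimum point of $r_{|_M}$ all principal curvatures are at least $\bk(\min_Mr)>0$, by Lemma~\ref{Lext}. Since $H_{j+1}/H_j$ is monotone in the positive cone, we infer $\gamma\ge\bk(\min_Mr)$. In view of \eqref{mono}, this means that $\gamma\vt\ge\vt'$ everywhere on $M$. The Minkowski formula \eqref{mink} now gives
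\begin{equation}
0=\int_M(\gamma u-\vt')H_j\ge\gamma\int_M(u-\vt)H_j .
\end{equation}
As $u\ge\vt$ and $H_j>0$, we conclude $u=\vt$, i.e., $\nabla\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be $k$-convex. Proposition~\ref{Pstep} applies for all $0\le j\le k$. Thus, the numbers $\rho_0,\dots,\rho_k$ are well defined, and they are non-increasing by \eqref{chain}. For $0\le l<m\le k+1$ we obtain
\begin{equation}
W_m(M)\le\vp_m(\rho_{m-1})\le\vp_m(\rho_l).
\end{equation}
If equality holds in \eqref{AF}, then it holds in \eqref{step} with $j=m-1$, and $M$ is a slice by Lemma~\ref{Leq}.
\end{proof}

\end{document}
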